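\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\SRA}{\operatorname{SRA}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal distortion of $\SRA$-free spaces]{Optimal distortion and polynomial bounds for embeddings of $\SRA$-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zolotov proved that a metric space without $k$-point $\SRA(\alpha)$-subspaces is bi-Lipschitz equivalent to a subset of a Euclidean space. We show that such a space embeds into a finite dimensional $\ell_\infty^N$ with distortion $\frac{3+\alpha}{2\alpha}+\eps$, however large $k$ is. The constant $\frac{3+\alpha}{2\alpha}$ is optimal, even if all finite dimensional normed spaces are allowed as targets. For Euclidean targets we obtain distortion $O(k\sqrt{\log k})$ in dimension $O((k\log k)^3)$, and we show that the distortion can grow like a power of $k$.

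As an application, every $n$-dimensional Alexandrov space of non-negative curvature embeds into a Euclidean space with distortion $O(n\sqrt{\log n})$. This confirms the polynomial growth suggested by S.~Eriksson-Bique for flat and elliptic orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $0<\alpha<1$. A metric space satisfies the \emph{$\SRA(\alpha)$-condition} if all its points $x,y,z$ satisfy
$$d(x,y)\le\max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}.$$
A metric space is \emph{free of $k$-point $\SRA(\alpha)$-subspaces} if none of its $k$-point subsets satisfies this condition. It is \emph{$\SRA(\alpha)$-free} if this holds for some $k$.
\end{definition}

Examples include finite dimensional normed spaces, finite dimensional Alexandrov spaces of non-negative curvature, and Cayley graphs of virtually abelian groups. See \cite{LOZ}, and \cite{DT} for a recent account.

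Zolotov \cite[Theorem 1]{Z} proved that a space free of $k$-point $\SRA(\alpha)$-subspaces embeds into $\R^N$ with distortion $D$, where $N$ and $D$ depend only on $k$ and $\alpha$. His proof is an induction on $k$ which halves $\alpha$ and multiplies the distortion at every step, and no explicit bounds are stated. Our aim is to find out how small the distortion can be. For normed targets it does not have to depend on $k$, and we determine its best value.

Throughout, $\R^N$ carries the Euclidean norm and $\ell_\infty^N$ the maximum norm. The letters $C,c$ denote positive constants, which are absolute unless a dependence is indicated.

\begin{theorem}\label{NormThm}
Let $0<\alpha<1$ and $D_\alpha=\frac{3+\alpha}{2\alpha}$.
\begin{enumerate}
\item Let $k\ge3$ and $\eps>0$. Every metric space which is free of $k$-point $\SRA(\alpha)$-subspaces embeds into $\ell_\infty^N$ with distortion at most $D_\alpha+\eps$, where $N\le e^{C(\alpha,\eps)k}$.
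\item For every $D<D_\alpha$ there is an $\SRA(\alpha)$-free space which has no embedding of distortion at most $D$ into any finite dimensional normed space.
\end{enumerate}
\end{theorem}

For instance, Alexandrov spaces of non-negative curvature and dimension $n$ are $\SRA(\alpha)$-free for all $\alpha<1$, with $k=k(n,\alpha)$ \cite{LOZ}. So they embed into $\ell_\infty^{N(n,\eps)}$ with distortion $2+\eps$.

For Euclidean targets the dependence on $k$ is polynomial.

\begin{theorem}\label{EucThm}
Let $0<\alpha<1$ and $k\ge3$.
\begin{enumerate}
\item Every metric space which is free of $k$-point $\SRA(\alpha)$-subspaces embeds into $\R^N$ with distortion $D$, where
$$D\le C\alpha^{-3/2}\,k\sqrt{\log(k/\alpha)},\qquad N\le C(\alpha)(k\log k)^3.$$
\item For some such space, every embedding into a Hilbert space has distortion at least $c(\alpha)k^{1/30}$.
\end{enumerate}
\end{theorem}

Thus Bourgain's bound $O(\log k)$ for spaces with fewer than $k$ points \cite{Bo} does not extend to this class. We do not determine the optimal exponent of $k$.

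The method also gives the following bounds for Alexandrov spaces.

\begin{theorem}\label{AlexThm}
Every Alexandrov space of non-negative curvature and dimension $n\ge2$ embeds into $\R^N$ with distortion at most $Cn\sqrt{\log n}$, where $N\le C(n\log n)^3$.
\end{theorem}

The existence of bounds depending only on $n$ is \cite[Theorem 2]{Z}. For flat orbifolds, Eriksson-Bique \cite{EB} obtained distortion $e^{Cn^4\log n}$. He suggested that the true growth for flat and elliptic orbifolds is polynomial, and Theorem \ref{AlexThm} confirms this. It also covers all quotients $\R^n/G$ by groups of isometries with closed orbits; earlier estimates for these are surveyed in \cite{BDMQV}. For flat tori, $O(n\sqrt{\log n})$ is due to Haviv and Regev \cite{HR}, and it was improved to $O(\sqrt{n\log n})$ in \cite{ART}. Flat tori also show that the distortion in Theorem \ref{AlexThm} cannot be less than $c\sqrt n$ \cite{KN}.

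The main tool for the Euclidean bounds is a gluing theorem in which the losses add up instead of multiplying. We write $B_r(x)$ for a closed ball. A set is \emph{$r$-separated} if its points are at mutual distances greater than $r$.

\begin{definition}\label{Ladder}
Let $X$ be a metric space, $q,\Lambda,L\ge1$, $m\in\N$ and $0<\gamma\le1$.
\begin{itemize}
\item $X$ has \emph{packing exponent $q$} if, for all $r>0$ and $K\ge1$, its $r$-separated subsets of diameter at most $Kr$ have at most $(2K)^q$ points.
\item $X$ has \emph{single-scale constant $\Lambda$} if for every $\sigma>0$ there is a $\Lambda$-Lipschitz map $\psi$ from $X$ to a Hilbert space such that $\|\psi\|\le\sigma$, and $\|\psi(x)-\psi(y)\|\ge\sigma$ whenever $d(x,y)>\sigma$.
\item An \emph{$(m,\gamma,L)$-ladder} is a sequence of $1$-Lipschitz functions $R_1,\dots,R_{m+1}:X\to[0,\infty)$ with $R_{m+1}=0$ and the following two properties. First, $R_1(x)\ge\gamma d(x,y)$ for all $x,y$. Second, whenever $R_j(p)>0$, there is an $L$-Lipschitz map $u:B_{R_j(p)/(10m)}(p)\to\R^m$ such that all $x,y$ in this ball satisfy
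\begin{equation}\label{Alt}
\max\{\|u(x)-u(y)\|,\ R_{j+1}(x)\}\ge\gamma d(x,y).
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{GlueThm}
Let $X$ be a finite metric space with packing exponent $q$, single-scale constant $\Lambda$ and an $(m,\gamma,L)$-ladder. Put $\ell=\log(3qm\Lambda/\gamma)$. Then $X$ embeds into $\R^N$ with distortion $D$, where
$$D\le C\sqrt m\,\big(\Lambda\sqrt\ell+L/\gamma\big),\qquad N\le Cmq\ell\,(m+q\ell^2).$$
\end{theorem}

Finite spaces suffice for all our upper bounds. Indeed, if every finite subset of $X$ embeds into a fixed finite dimensional normed space with distortion at most $D$, then so does $X$, by Tychonoff's theorem.

Two remarks about the origin of the arguments are in order. First, the alternative \eqref{Alt} develops the local lemma of \cite{Z}: if the distances to an $\SRA$-set fail to separate two close points, then the set can be enlarged. It is also akin to the use of strainers in \cite{BGP}. Here we record the room for such an enlargement by Lipschitz functions, which avoids any loss in $\alpha$. Gluing over the level sets of a Lipschitz function goes back to \cite{Seo,EB,Z}.

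Second, the example in Theorem \ref{NormThm}(2) uses a device from OpenAI's counterexample to the Lang--Plaut problem \cite{OAI}. This device consists of sheets over thin and wide strips, together with a lexicographic extremum of their derivatives. We prove the version that we need in full.

\section{Proof of Theorem \ref{GlueThm}}

\textit{Step 1: partitions.} There is a constant $C_0$ with the following property. For every $\sigma>0$ there are $T\le Cq\ell$ partitions of $X$ into cells of diameter at most $\Delta=C_0q\sigma$, such that each ball $B_{2\sigma}(x)$ lies in a single cell for at least half of the partitions. We recall the argument, which combines the random shifts of \cite{MPX} with the local lemma as in \cite{ABN,NN}.

Take a maximal $\Delta/8$-separated set. To its points $p$ attach independent exponential variables $E_p$ with mean $\Delta/(C_1q)$. Assign each $x$ to the $p$ minimizing $d(x,p)-\min\{E_p,\Delta/4\}$, breaking ties by a fixed order. This $p$ is within $3\Delta/8$ of $x$, so the cells have diameter at most $\Delta$.

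Fix $x$ and consider the at most $32^q$ points $p$ within $\Delta$ of $x$. For large $C_1$, all of them have $E_p\le\Delta/4$ with probability at least $0.99$. By the memoryless property, the least of the numbers $d(x,p)-E_p$ is more than $6\sigma$ below the others with probability at least $e^{-6C_1/C_0}$. This is at least $0.99$ for large $C_0$. If both events occur, then $B_{3\sigma}(x)$ lies in one cell.

Repeat the construction $T$ times independently, and let $x$ run over a maximal $\sigma$-separated set. The probability that $x$ fails in more than half of the trials is at most $2^T0.02^{T/2}\le3^{-T}$. This event is independent of the family of all such events except at most $(8C_0q)^q$. The Lov\'asz local lemma gives the partitions with $T\le Cq\log(3q)$.

\textit{Step 2: patching.} Suppose that each cell $Q$ from Step 1 carries a $K$-Lipschitz map $h_Q:Q\to\R^M$ with $\|h_Q\|\le K\sigma$. For the $i$-th partition put
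$$H_i(x)=\min\{1,d(x,X\setminus Q)/\sigma\}\,h_Q(x),\qquad x\in Q,$$
and let $H=T^{-1/2}(H_1,\dots,H_T)$. Then $H$ is $2K$-Lipschitz and $\|H\|\le\max_Q\sup\|h_Q\|$. If $d(x,y)\le\sigma$, then for half of the partitions $x$ and $y$ lie in one cell and both have weight $1$. Hence
\begin{equation}\label{Patch}
\|H(x)-H(y)\|\ge\tfrac12\min_{Q\ni x,y}\|h_Q(x)-h_Q(y)\|.
\end{equation}

\textit{Step 3: one scale.} For each $\sigma>0$ we construct a $C\Lambda$-Lipschitz map $H^\sigma$ into dimension $Cq^2\ell^2$ such that $\|H^\sigma\|\le2\sigma$ and
\begin{equation}\label{One}
\|H^\sigma(x)-H^\sigma(y)\|\ge\sigma/6\quad\text{if}\quad\sigma/2<d(x,y)\le\sigma.
\end{equation}
We use local dimension reduction as in \cite{GK}. Let $\psi$ be the map of Definition \ref{Ladder} for the scale $\sigma/2$. A maximal $\sigma/(100\Lambda)$-separated subset of a cell $Q$ has at most $e^{Cq\ell}$ points. By the Johnson--Lindenstrauss lemma, its image under $\psi$ has a non-contracting $2$-Lipschitz map into dimension $Cq\ell$. Extend this map by Kirszbraun's theorem, compose it with $\psi$, and translate so that it vanishes at a point of $Q$.

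The resulting map $h_Q$ is $2\Lambda$-Lipschitz and $\|h_Q\|\le2\sigma$. It sends points at distance greater than $\sigma/2$ to points at distance at least $\sigma/2-6\sigma/100\ge\sigma/3$. Step 2 now gives $H^\sigma$.

\textit{Step 4: the maps $\Psi_{j,s}$.} Fix $j\le m$ and $s\in2^{\Z}$. Put $\sigma=s/(10C_0qm)$ and $\tau=\sigma/\sqrt m$. The cells for this $\sigma$ have diameter at most $s/(10m)$. If a cell $Q$ contains a point $p$ with $R_j(p)\ge s$, take the map $u$ from \eqref{Alt} and set
$$h_Q=L\tau\big(e^{iu_a/(L\tau)}\big)_{a=1}^m\in\mathbb C^m.$$
This map is $L$-Lipschitz and has norm $L\sigma$. For $d(x,y)\le\tau$ it satisfies $\|h_Q(x)-h_Q(y)\|\ge\frac12\|u(x)-u(y)\|$. On the other cells set $h_Q=0$. Let $H$ be the patched map.

Let $\Psi_{j,s}$ be the direct sum of $H$ and of the maps $\gamma H^{\sigma'}$ with $\sigma'\in2^{\Z}\cap[\tau,4s/\gamma]$. There are at most $C\ell$ such scales. So, with $K=C(L+\gamma\Lambda\sqrt\ell)$, the map $\Psi_{j,s}$ is $K$-Lipschitz and $\|\Psi_{j,s}\|\le Ks$. Its dimension is at most $Cq\ell(m+q\ell^2)$.

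Let $\rho=d(x,y)$. We claim that
\begin{equation}\label{Low}
\|\Psi_{j,s}(x)-\Psi_{j,s}(y)\|\ge\gamma\rho/6
\end{equation}
if $R_{j+1}(x)<\gamma\rho\le R_j(x)$ and $s\le R_j(x)<2s$. For $\rho\le\tau$ this follows from \eqref{Alt} and \eqref{Patch}. Otherwise $\tau<\rho<2s/\gamma$, and it follows from \eqref{One}.

\textit{Step 5: the embedding.} Let $\theta:\R\to[0,1]$ be $4$-Lipschitz, equal to $1$ on $[1/2,4]$ and to $0$ outside $(1/4,8)$. The embedding is the direct sum, over $j\le m$, of $R_j$ and of the five maps
$$\sum_{i\equiv a\ (\mathrm{mod}\ 5)}\theta(2^{-i}R_j)\,\Psi_{j,2^i},\qquad a=0,\dots,4.$$
In each sum the terms are $CK$-Lipschitz and at most one is non-zero at any point. Hence the embedding is $CK\sqrt m$-Lipschitz.

Given $x\ne y$, let $j$ be the largest index with $R_j(x)\ge\gamma\rho$, and choose $s\in2^{\Z}$ with $s\le R_j(x)<2s$. If $|R_j(x)-R_j(y)|\ge s/2$, then the coordinate $R_j$ separates $x$ and $y$ by at least $\gamma\rho/4$. Otherwise $\theta(R_j/s)=1$ at both points, and \eqref{Low} applies. So the distortion is at most $CK\sqrt m/\gamma$. \qed

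\section{Proof of Theorem \ref{NormThm}}

Until the proof of part (2), $X$ is finite and free of $k$-point $\SRA(\alpha)$-subspaces.

\begin{lemma}\label{Tree}
$X$ has packing exponent $q\le Ck\alpha^{-1}\log(2/\alpha)$ and single-scale constant $\Lambda\le C\alpha^{-3/2}\sqrt k$.
\end{lemma}

\begin{proof}
Fix $\sigma>0$ and put $h=\alpha\sigma/16$. We build a tree of subsets with root $X$. A node $Q$ of diameter at most $\sigma$ is a leaf. In any other node choose a point $z$, and let the children be the non-empty sets
$$Q_i=\{x\in Q:|d(z,x)-ih|<h\},\qquad i=0,1,\dots$$

We first bound the height of the tree. Let $z_1,\dots,z_\nu$ be the points chosen along a branch. For $a<\nu$ let $t_a=ih$, where $i$ is the index of the child taken after $z_a$. Then $|d(z_a,z_b)-t_a|<h$ for $a<b$. That child is not a leaf, so $t_a>\sigma/2-h$. Hence the points $z_a$ are $\sigma/4$-separated, and $t_b<2t_a+3h\le3t_a$ for $a<b<\nu$.

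Choose an integer $M\le C/\alpha$ with $(1+\alpha/4)^{M-1}\ge3$. Sort the indices $a<\nu$ by the residue of $\lfloor\log_{1+\alpha/4}t_a\rfloor$ modulo $M$. If $a<b<c$ are in one class, then $t_b\le(1+\alpha/4)t_a$. Therefore
\begin{gather*}
d(z_b,z_c)\le(1+\alpha/4)t_a+h\le(1+\alpha)(t_a-h),\\
|d(z_a,z_b)-d(z_a,z_c)|\le2h\le\alpha d(z_b,z_c).
\end{gather*}
So each class satisfies the $\SRA(\alpha)$-condition, and $\nu\le Mk$.

Apply this construction to a subset of diameter at most $K\sigma$. Each node has at most $18K/\alpha$ children, so the subset is covered by $(18K/\alpha)^{Mk}$ sets of diameter at most $\sigma$. This gives the packing exponent.

For $t\ge0$ put $b_i(t)=\cos\frac{\pi(t-ih)}{2h}$ if $|t-ih|<h$, and $b_i(t)=0$ otherwise. Then $t\mapsto(b_i(t))_i$ is a $\frac\pi{2h}$-Lipschitz curve in the unit sphere of $\ell_2$. We define unit vectors $\psi_Q(x)$ for $x\in Q$. On the leaves they are constant and mutually orthogonal. On any other node put $\psi_Q(x)=\sum_ib_i(d(z,x))\psi_{Q_i}(x)$. Induction on the height gives
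$$\langle\psi_X(x),\psi_X(y)\rangle\ge1-\frac{Mk}2\Big(\frac{\pi d(x,y)}{2h}\Big)^2.$$
Points at distance greater than $\sigma$ share no leaf, so their vectors are orthogonal. The map $\psi=\sigma\psi_X$ has the required properties.
\end{proof}

For a sequence $Z=(z_1,\dots,z_j)$ in $X$ put
$$d_Z(x,y)=\max_{a}|d(z_a,x)-d(z_a,y)|,$$
and let $Zy$ be the sequence with $y$ appended. Start with $d_\emptyset=0$ and $r_\emptyset=\infty$, and define recursively
\begin{equation}\label{Rec}
r_{Zy}(x)=\min\Big\{r_Z(y)-d(x,y),\ \frac{\alpha d(x,y)-d_Z(x,y)}2\Big\}.
\end{equation}
These functions are $1$-Lipschitz, and therefore $r_{Zy}\le r_Z$. Put
$$R_j(x)=\max\big\{0,\ \max_{|Z|=j}r_Z(x)\big\}.$$
Then $R_0=\infty$, and $R_j$ is $1$-Lipschitz for $j\ge1$.

\begin{lemma}\label{Rank}
$R_j=0$ for $j\ge k-1$.
\end{lemma}

\begin{proof}
Suppose that $r_Z(z_{j+1})>0$, where $Z=(z_1,\dots,z_j)$. Write $Z_b=(z_1,\dots,z_b)$. By \eqref{Rec} and monotonicity, $r_{Z_b}(z_c)>0$ whenever $b<c\le j+1$. In particular the points are distinct. For $a<b<c$ the two terms of \eqref{Rec} give
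\begin{gather*}
d(z_b,z_c)<r_{Z_{b-1}}(z_b)\le r_{Z_a}(z_b)\le\tfrac\alpha2d(z_a,z_b),\\
|d(z_a,z_b)-d(z_a,z_c)|<\alpha d(z_b,z_c).
\end{gather*}
Thus $z_bz_c$ is the shortest side of the triangle, and the other two sides differ by less than $\alpha$ times its length. So $\{z_1,\dots,z_{j+1}\}$ satisfies the $\SRA(\alpha)$-condition, and $j+1<k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NormThm}(1)]
Put $a_0=\alpha/(3+\alpha)$, so that $2a_0=1/D_\alpha$ and $\alpha(1-a_0)=3a_0$. Fix $0<\gamma<a_0/3$ and let $a=a_0-\gamma$. We construct $e^{C(\alpha,\gamma)k}$ real $1$-Lipschitz functions such that every pair at distance $\rho$ is separated by at least $(2a_0-5\gamma)\rho$ by one of them. For small $\gamma$ this proves the statement. Each function will be defined on a subset of $X$ and extended by McShane's theorem.

\textit{Step 1: distance coordinates.} Fix $1\le j\le k-2$ and write $R=R_j$. Take a maximal subset $\mathcal N$ of $\{R>0\}$ in which distinct points satisfy $d(p,p')>\min\{R(p),R(p')\}/100$. For $p\in\mathcal N$ choose $Z_p=(z_1^p,\dots,z_j^p)$ with $r_{Z_p}(p)=R(p)$.

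Say that $p,p'\in\mathcal N$ conflict if $d(p,p')\le(R(p)+R(p'))/5$. In that case $R(p')/R(p)\in[2/3,3/2]$, so each point conflicts with at most $300^q$ others. Colour $\mathcal N$ with $300^q+1$ colours so that conflicting points get different colours. For each colour and each $i\le j$, take the function equal to $d(z_i^p,\cdot)-d(z_i^p,p)$ on $B_{R(p)/10}(p)$, for every $p$ of that colour. It is $1$-Lipschitz.

Suppose that $\rho=d(x,y)>0$ and $R(x)\ge20\rho$. By maximality some $p\in\mathcal N$ has $d(x,p)\le R(p)/100$. Then $x,y\in B_{R(p)/10}(p)$ and $r_{Z_p}(x)\ge5\rho$. One of our functions separates $x$ and $y$ by $d_{Z_p}(x,y)$.

\textit{Step 2: critical pairs.} Again fix $j$ and write $R=R_j$. Call a pair $(x,y)$ of length $\rho=d(x,y)>0$ \emph{critical} for $j$ if
$$R(x)<20\rho\qquad\text{and}\qquad R\ge\gamma\rho\ \text{ on }\ B_{a_0\rho}(x)\cup B_{a_0\rho}(y).$$
Take a maximal family of critical pairs in which any two members $(x,y)$, $(x',y')$, of lengths $\rho,\rho'$, satisfy
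$$\max\{d(x,x'),d(y,y')\}>\gamma\min\{\rho,\rho'\}.$$
Say that two members conflict if a point of one is within $a(\rho+\rho')$ of a point of the other.

Conflicting members have comparable lengths. Indeed, if $\rho'\le\gamma\rho/21$, then a point $p$ of the shorter pair lies in $B_{a_0\rho}(x)\cup B_{a_0\rho}(y)$. This gives $R(p)\ge\gamma\rho\ge21\rho'$, whereas $R<21\rho'$ at both points of the shorter pair.

So the members in conflict with $(x,y)$ lie in $B_{50\rho/\gamma}(x)$ and have lengths at least $\gamma\rho/21$. Covering this ball by sets of diameter at most $\gamma^2\rho/21$ shows that there are at most $(C/\gamma^3)^{2q}$ of them. Colour the family accordingly. For each colour define $f(x')=a\rho'$ and $f(y')=-a\rho'$ on all members $(x',y')$ of that colour. This function is $1$-Lipschitz.

Any critical pair $(x,y)$ has a member $(x',y')$ with $d(x,x'),d(y,y')\le\gamma\rho$. For the corresponding function,
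$$f(x)-f(y)\ge2a(1-2\gamma)\rho-2\gamma\rho\ge(2a_0-5\gamma)\rho.$$

\textit{Step 3: every pair is separated.} Let $\rho=d(x,y)>0$, and let $j\ge0$ be the largest index with $R_j(x)\ge20\rho$. Take $Z=Z_p$ from Step 1, or $Z=\emptyset$ if $j=0$. If $d_Z(x,y)>2a\rho$, then a distance coordinate separates the pair. Otherwise every $w\in B_{a_0\rho}(x)$ satisfies
$$\alpha d(w,y)-d_Z(w,y)\ge\alpha(1-a_0)\rho-(2a+a_0)\rho=2\gamma\rho.$$
Since $r_Z\ge4\rho$ at $x$ and $y$, \eqref{Rec} gives $r_{Zy}(w)\ge\gamma\rho$. In the same way $r_{Zx}\ge\gamma\rho$ on $B_{a_0\rho}(y)$. Thus $(x,y)$ is critical for $j+1$. By Lemma \ref{Rank} we have $j+1\le k-2$, so Step 2 applies. Finally, Lemma \ref{Tree} bounds the number of functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NormThm}(2)]
Fix $\beta\in(\alpha,1)$ and $n\in\N$. Put $\kappa=3(1-\beta)/\beta$, so that $3/(3+\kappa)=\beta$. Take $0<\eta<1/10$ so small that
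\begin{equation}\label{Eta}
1-2\eta>\alpha,\qquad\frac{3-2\eta}{3-2\eta+\kappa}-\eta>\alpha.
\end{equation}
We construct an $\SRA(\alpha)$-free space whose embeddings into finite dimensional normed spaces have distortion
\begin{equation}\label{Goal}
D\ge\frac{4+\kappa-2\eta}{2+2\eta+4(2+\kappa)/n}.
\end{equation}
Since $(4+\kappa)/2=D_\beta$, it then suffices to let $\eta\to0$, $n\to\infty$ and $\beta\to\alpha$.

\textit{Step 1: the set.} Let $E$ be the space of $n\times n$ matrices with the maximum norm. Let $w_0^\pm$ be the matrix with all entries $\pm1$. For $1\le i\le n$, let $w_i^+$ be $2$ times the indicator of row $i$, and let $w_i^-$ be $-2$ times the indicator of column $i$. We need three properties.
\begin{enumerate}
\item[(a)] $\|w_i^\pm-w_0^\pm\|=1$ for $i\ge1$.
\item[(b)] The matrix $w_i^+-w_{i'}^-$ has non-negative entries. The largest entry is $2$ if $i=i'=0$, and is $3$ or $4$ otherwise.
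\item[(c)] $\|\frac1n\sum_{i=1}^n(w_i^+-w_i^-)\|=4/n$.
\end{enumerate}

Fix an integer $H\ge2(\kappa+10)/\eta$ and let $\Gamma=H\Z^{n\times n}\subset E$. Let $\Omega^\pm$ be the open $\eta$-neighbourhood of $\{w_1^\pm,\dots,w_n^\pm\}+\Gamma$. For an integer $W\ge H$ define the open set
$$S_W=\{(t,u)\in\R\times E:\ d(t,6W\Z)>2W\ \text{ or }\ u\in\Omega^+\cup\Omega^-\}.$$
It consists of wide slabs crossed by thin tubes. The points of $6W\Z\times(w_0^\pm+\Gamma)$ are called \emph{special}; they do not belong to $S_W$. A point is \emph{upper} if $u\in\Omega^+$ or if it is special with sign $+$. \emph{Lower} points are defined in the same way with the sign $-$.

Let $\chi_W:\R\to[0,1]$ be the $1/W$-Lipschitz function which is $1$ where $d(t,6W\Z)\le W$ and $0$ where $d(t,6W\Z)\ge2W$.

Put $s_j=10^{-j}$, and let $(W_j)$ be a sequence of integers $W\ge H$ in which each of them occurs infinitely often. The set $X$ consists of the triples $x=(t,u,\omega)$, where $\omega\subset\N$ is finite and $(t,u)/s_j\in S_{W_j}$ for all $j\in\omega$. We make one exception: for $j=\max\omega$ the point $(t,u)/s_j$ may instead be special for $W_j$.

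We call $x$ upper, lower or special \emph{at level $j$} if $j\in\omega$ and $(t,u)/s_j$ is so for $W_j$. Two points special at level $j$ are \emph{twins} if they have the same $t$ and $\omega$, and their $u$-coordinates are $s_j(w_0^\pm+v)$ with the same $v\in\Gamma$. Each point has at most one twin.

\textit{Step 2: the metric.} Put $h(x)=H\sum_{j\in\omega}s_j$. Put $\varphi_j(x)=\kappa s_j\chi_{W_j}(t/s_j)$ if $x$ is upper at level $j$, and $\varphi_j(x)=0$ otherwise. For each matrix position $e$ let $g_{e,j}=u_e+\varphi_j$. Writing $\Delta f=f(x)-f(y)$, define
\begin{align*}
\delta(x,y)&=\max\{|\Delta t|,|\Delta h|,\|\Delta u\|\},\\
d_0(x,y)&=\max\{|\Delta t|,|\Delta h|,\max_{e,j}|\Delta g_{e,j}|\}.
\end{align*}
Both are metrics. We have $d_0\ge\delta$, because $\varphi_j$ vanishes at both points for large $j$.

We will use the following observation. If $\delta(x,y)<Hs_j/2$, then $\omega(x)$ and $\omega(y)$ agree on $\{1,\dots,j\}$. If moreover each of $x,y$ is upper or lower at level $j$, then the same element of $\Gamma$ serves for both.

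\begin{claim}\label{Exc}
Suppose that $\Delta\varphi_j>\eta\delta(x,y)$. Then
$$\|\Delta u-s_j(w_i^+-w_{i'}^-)\|\le2\eta s_j$$
for some $i,i'$, and $(i,i')\ne(0,0)$ unless $x,y$ are twins.
\end{claim}

Indeed, $0\le\varphi_j\le\kappa s_j$, so $\delta(x,y)<Hs_j/2$. Also $x$ is upper at level $j$, and hence $j\in\omega(y)$. Since $\kappa\chi_{W_j}$ is $\eta$-Lipschitz, $y$ is not upper and $\chi_{W_j}(t(y)/s_j)\ne0$. Thus $y$ is lower at level $j$, and the observation gives the inequality. If both points are special at level $j$, then they have the same $\omega$ and $t$, so they are twins. This proves the claim.

Call a level $j$ with $|\Delta\varphi_j|>\eta\delta(x,y)$ \emph{exceptional} for $x,y$. By (b) such a level satisfies $s_j<\|\Delta u\|<5s_j$. So a pair has at most one exceptional level, and $d_0\le(2+\kappa)\delta$.

Define $d(x,y)=(4+\kappa-2\eta)s_j$ for twins at level $j$, and $d=d_0$ for all other pairs. This only increases distances. To see that $d$ is a metric, it is therefore enough to check that
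$$d_0(x,z)+d_0(z,y)\ge(4+\kappa-2\eta)s_j$$
for twins $x,y$ at level $j$, with $x$ upper, and any third point $z$.

This is clear if $\delta(x,z)\ge Hs_j/2$. Otherwise $j\in\omega(z)$ and $\chi_{W_j}(t(z)/s_j)=1$. So $z$ is upper or lower at level $j$, with the same element of $\Gamma$, and it is not special at that level. If $z$ is upper, then (a) and (b) give $d_0(x,z)\ge(1-\eta)s_j$ and $d_0(z,y)\ge(3-\eta+\kappa)s_j$. If $z$ is lower, the same bounds hold with $x$ and $y$ exchanged.

\textit{Step 3: $X$ is $\SRA(\alpha)$-free.} Group the functions defining $d_0$ into $n^2+2$ families: $\{t\}$, $\{h\}$, and $\{g_{e,j}\}_{j}$ for each $e$.

\begin{claim}\label{Mono}
Let $x\ne y$ not be twins, and let $\Delta g=d(x,y)$ for a function $g$ of some family. Then $\Delta g'>\alpha d(x,y)$ for every $g'$ of that family.
\end{claim}

Only the case $g=g_{e,j}$ needs proof. Write $\rho=d(x,y)$. If there is no exceptional level, then $\Delta g'\ge(1-2\eta)\rho$. So let $l$ be the exceptional level.

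If $\Delta\varphi_l<0$, then Claim \ref{Exc} for the pair $(y,x)$ and (b) give $\Delta u_e\le2\eta s_l\le2\eta\rho$. Also $\Delta\varphi_j\le\eta\rho$, which contradicts $\Delta g=\rho$.

Thus $\Delta\varphi_l>0$, and $\Delta\varphi_i\ge-\eta\rho$ for all $i$. The position $e$ maximizes $\Delta u_e$, so $\Delta u_e\ge(3-2\eta)s_l$ by (b). Moreover $\rho\le\Delta u_e+\max\{\kappa s_l,\eta\rho\}$. Now \eqref{Eta} gives $\Delta g'\ge\Delta u_e-\eta\rho>\alpha\rho$, and the claim follows.

Let $Y$ be a set without twins and with more than $2^{n^2+2}$ points. Orient each pair as $x\to y$, and colour it by a family, so that some $g$ of that family has $g(x)-g(y)=d(x,y)$. As in the Erd\H os--Szekeres argument, two points $x\to z$ have the same set of outgoing colours. So there is a monochromatic path $x\to z\to y$. Apply Claim \ref{Mono} to each of its edges, taking for $g'$ the function which realizes the other edge. This gives
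$$d(x,y)>\max\{d(x,z)+\alpha d(z,y),\ \alpha d(x,z)+d(z,y)\}.$$
Any finite set has a subset of at least half its size without twins. Hence $X$ is free of $(2^{n^2+3}+1)$-point $\SRA(\alpha)$-subspaces.

\textit{Step 4: blow-up.} Let $V$ be a finite dimensional normed space, and let $F:X\to V$ satisfy
$$d(x,y)/D\le\|F(x)-F(y)\|_V\le d(x,y).$$
Fix Euclidean norms on $V$ and $E$, and denote these and the Hilbert--Schmidt norm by $|\cdot|$. In the rest of the proof $C$ may depend on $X$ and $V$, but not on the parameters $\eps$ and $W$ below.

Each sheet $F_\omega=F(\cdot,\cdot,\omega)$ is $(2+\kappa)$-Lipschitz, for the maximum norm, on the open set $\bigcap_{j\in\omega}s_jS_{W_j}$. Let $\mathcal K$ be the closure of the set of derivatives $(\partial_tF_\omega,D_uF_\omega)$, over all sheets and all points of differentiability. Following \cite{OAI}, choose $(a,B)\in\mathcal K$ which maximizes $|a|$ and, subject to that, maximizes $|B|$. Fix $\eps>0$. By compactness there is $K>0$ such that all $(a',B')\in\mathcal K$ satisfy
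\begin{equation}\label{Convex}
|a'|\le|a|,\qquad|B'|^2+K|a'|^2\le|B|^2+K|a|^2+\eps.
\end{equation}
Fix an integer $W\ge\max\{H,K/\eps\}$.

For $\nu\in\N$ choose a sheet $\omega_\nu$ and a point $p_\nu$ of differentiability, so that the derivatives there tend to $(a,B)$. Let $A_\nu$ be the first order Taylor polynomial at $p_\nu$. Choose $j=j_\nu$ larger than all elements of $\omega_\nu$, with $W_j=W$, and so large that $F_{\omega_\nu}$ is defined and within $s_j$ of $A_\nu$ on $B_{\nu s_j}(p_\nu)$. Let $q_\nu$ be a point of $s_j(6W\Z\times\Gamma)$ nearest to $p_\nu$. Put
$$F_\nu(p)=\frac{F(q_\nu+s_jp,\ \omega_\nu\cup\{j\})-A_\nu(q_\nu)}{s_j}$$
for those $p$ with $\|p\|\le\nu-3W$ which are special or lie in $S_W$.

Adding $j$ to $\omega_\nu$ moves a point by $Hs_j$. So $F_\nu$ is within $C$ of the linear part of $A_\nu$. The maps $F_\nu$ are $C$-Lipschitz, so a subsequence converges locally uniformly to a map
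$$F_\infty(t,u)=ta+Bu+G(t,u),\qquad|G|\le C.$$
The inequalities \eqref{Convex} are convex, so they pass to weak limits of derivatives. Thus almost everywhere on $S_W$,
\begin{align}
|\partial_tG|^2&\le-2\langle a,\partial_tG\rangle,\label{First}\\
|D_uG|^2&\le\eps-2\langle B,D_uG\rangle-2K\langle a,\partial_tG\rangle.\label{Second}
\end{align}

\textit{Step 5: $G$ is almost constant near a pair of twins.} For $u\in\Omega^+\cup\Omega^-$ the whole line $\R\times\{u\}$ lies in $S_W$. By continuity $F_\infty$ is $|a|$-Lipschitz on each such line, so \eqref{First} holds almost everywhere on it. Since $G$ is bounded, integration gives $\int_\R|\partial_tG(t,u)|^2dt<\infty$. Hence the oscillation of $G(\cdot,u)$ on $[t_0,t_0+6W]$ tends to $0$ as $t_0\to\infty$.

Take a cube $Q\subset E$ of side at least $1/\eps$ which is a union of cells $v+[-H/2,H/2]^{n\times n}$, $v\in\Gamma$. Choose $t_0\in6W\Z$ so that the above oscillation is at most $\eps$ for all the points $u=w_i^\pm+v$, $i\ge1$, in $Q$.

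Average \eqref{Second} over $(t_0+2W,t_0+4W)\times Q\subset S_W$. Since $G$ is bounded, the averages of $D_uG$ and $\partial_tG$ have norms at most $C\eps$ and $C/W$. So the average of $|D_uG|^2$ is at most $C\eps$. The same bound then holds for some $t_1$ in this interval and some cell, with centre $v$. As $G(t_1,\cdot)$ is $C$-Lipschitz, the Poincar\'e inequality shows that its oscillation on this cell is $o(1)$ as $\eps\to0$.

Put $p_i^\pm=(t_0,w_i^\pm+v)$ for $0\le i\le n$. Moving along the tubes from $t_1$ to $t_0$, we see that the values $G(p_i^\pm)$ with $i\ge1$ agree up to $o(1)$.

\textit{Step 6: conclusion.} The special points $p_0^\pm$ correspond to twins, so
$$\|F_\infty(p_0^+)-F_\infty(p_0^-)\|_V\ge(4+\kappa-2\eta)/D.$$
By (a), the pairs corresponding to $p_0^\pm,p_i^\pm$ have no exceptional level. Hence $\|F_\infty(p_0^\pm)-F_\infty(p_i^\pm)\|_V\le1+\eta$ for $i\ge1$. Finally, $\|Bu\|_V\le(2+\kappa)\|u\|$, so (c) and Step 5 give
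$$\Big\|\frac1n\sum_{i=1}^n\big(F_\infty(p_i^+)-F_\infty(p_i^-)\big)\Big\|_V\le\frac{4(2+\kappa)}n+o(1).$$
The triangle inequality and the limit $\eps\to0$ yield \eqref{Goal}.
\end{proof}

\section{Proof of Theorem \ref{EucThm}}

\begin{proof}[Proof of (1)]
Let $X$ be finite, and put $m=k-2$ and $\gamma=\alpha/4$. We check that the functions $R_j$ obtained from \eqref{Rec} form an $(m,\gamma,\sqrt m)$-ladder. We have $R_1(x)=\frac\alpha2\max_yd(x,y)$, and $R_{m+1}=0$ by Lemma \ref{Rank}.

Suppose that $R_j(p)=r_Z(p)>0$, and put $u=(d(z_a,\cdot))_{a\le j}$. Let $x,y\in B_{R_j(p)/10}(p)$ and $\rho=d(x,y)$. Then $r_Z(y)-\rho\ge\rho$. If $\|u(x)-u(y)\|<\gamma\rho$, then \eqref{Rec} gives
$$R_{j+1}(x)\ge r_{Zy}(x)\ge(\alpha-\gamma)\rho/2\ge\gamma\rho.$$
This is \eqref{Alt}. Now apply Theorem \ref{GlueThm} with the values of $q$ and $\Lambda$ from Lemma \ref{Tree}.
\end{proof}

\begin{proof}[Proof of (2)]
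We modify a space of Laakso type \cite{La} so that each point distinguishes the two sides of a few finer branchings. Let $b\ge2$ be an integer and $m=b^3$. We construct a space whose $\SRA(\alpha)$-subsets have at most $2^{11}b^{15}$ points, and whose distortion in Hilbert space is at least $c(\alpha)\sqrt b$. This implies the statement.

\textit{Step 1: the sets $A(\omega,\omega')$.} For $0\le l\le3$ divide $\{1,\dots,m\}$ into consecutive \emph{blocks of order $l$}, each of length $b^l$. A \emph{$P$-prefix}, for a block $P$, is a binary string of length $\min P-1$.

For each block $P$ of order at most $2$ choose a map $\phi_P$ from unordered pairs of distinct $P$-prefixes to $P$ with the following property.
\begin{itemize}
\item[$(*)$] There are no set $U$ of $8m|P|$ $P$-prefixes and map $j:U\to P$ such that $\phi_P(p,p')\ne j(p)$ for all distinct $p,p'\in U$.
\end{itemize}
A uniformly random map fails $(*)$ with probability at most
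$$(2^m|P|)^N(1-1/|P|)^{N(N-1)/2}<1,\qquad N=8m|P|,$$
so such a map exists.

For distinct $\omega,\omega'\in\{0,1\}^m$ let $i=i(\omega,\omega')$ be the first position where they differ. Consider the blocks $P$ of order $l\le2$ which lie to the right of $i$ and in the same block of order $l+1$ as $i$. Let $A(\omega,\omega')$ consist of the values of these $\phi_P$ on the $P$-prefixes of $\omega$ and $\omega'$. Then $|A(\omega,\omega')|\le3b$. Whether $j\in A(\omega,\omega')$ depends only on the first $j-1$ digits of the two strings.

\textit{Step 2: the metric.} Put $\beta=(1+\alpha)/2$ and $\theta=1/(Kb)$, where $K=K(\alpha)$ is a large integer. For each $j\le m$ divide $[0,1]$ into \emph{windows} of length $\theta^{j-1}$. Let $e_j:[0,1]\to[\theta^j/b,\theta^j]$ be continuous, and map each window linearly onto this interval. Then $e_j$ is $\theta$-Lipschitz.

Let $X=[0,1]\times\{0,1\}^m$. For $x=(s,\omega)$ and $y=(t,\omega')$ we write $i(x,y)$ and $A(x,y)$ for the quantities of Step 1. Put $v(x,y)=0$ and $i(x,y)=\infty$ if $\omega=\omega'$. Otherwise put, with $i=i(x,y)$,
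$$v(x,y)=\frac{e_i(s)+e_i(t)}2+\beta\sum_{j\in A(x,y)}\big(\omega_je_j(s)+\omega'_je_j(t)\big).$$
In this case $\theta^i/b\le v(x,y)\le2\theta^i$. Define $d(x,y)=\max\{|s-t|,v(x,y)\}$.

Suppose that $i(z,x)<j=i(x,y)$. If $j<\infty$, name the points so that $\omega'_j=1$. We claim that $v(x,y)\le\min\{v(z,x),v(z,y)\}$ and
\begin{equation}\label{See}
\big|v(z,y)-v(z,x)-\beta\,\mathbf 1_{j\in A(z,x)}\,v(x,y)\big|\le\frac CK\,d(x,y).
\end{equation}
The first inequality holds because $2\theta\le1/b$. For \eqref{See}, compare the terms of $v(z,x)$ and $v(z,y)$. Those with indices less than $j$ change by at most $(3b+1)\theta|s-t|$ in total. Those with indices greater than $j$ have total size at most $C\theta^{j+1}\le Cv(x,y)/K$. The index $j$ contributes $\beta e_j(t)$ if $j\in A(z,x)$, and nothing otherwise. Finally, $|e_j(t)-v(x,y)|\le Cd(x,y)/K$.

Choose $K$ so that the constant $C/K$ in \eqref{See} is less than $(1-\alpha)/2$. Any three points whose strings are not all equal can be named $z,x,y$ as above. So the two inequalities imply that $d$ is a metric.

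\textit{Step 3: $\SRA(\alpha)$-subsets.} Let $Y\subset X$ satisfy the $\SRA(\alpha)$-condition. Call a pair of distinct points horizontal if their distance is $|s-t|$. No point of $Y$ has horizontal partners in $Y$ on both sides, since the three distances would be additive. So $Y$ is the union of two sets without horizontal pairs.

Let $Y'$ be one of them. Its points have distinct strings, and $d=v$ on $Y'$. By \eqref{See}, it contains no triple with $i(z,x)<i(x,y)\in A(z,x)$.

Let $f_l$ be the maximum, over blocks $P$ of order $l$ and $P$-prefixes, of the number of continuations of the prefix through $P$ which occur in $Y'$. Then $f_0\le2$.

Fix a block $P'$ of order $l+1$, a $P'$-prefix, and a block $P\subset P'$ of order $l$. Let $U$ be the set of $P$-prefixes which extend the given prefix and have at least two continuations through $P$. For $p\in U$ let $j(p)\in P$ be the first position where two such continuations differ. The absence of the above triples gives $\phi_P(p,p')\ne j(p)$ for distinct $p,p'\in U$. So $|U|<8mb^l$ by $(*)$.

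Passing through $P$ therefore increases the number of continuations by at most $8mb^l(f_l-1)$. There are $b$ such blocks in $P'$, so $f_{l+1}\le8mb^{l+1}f_l$. We conclude that $|Y|\le2f_3\le2^{11}b^{15}$.

\textit{Step 4: distortion.} Let $F$ map $X$ to a Hilbert space, with $d(x,y)/D\le\|F(x)-F(y)\|\le d(x,y)$. Let $M_j(t,\omega)$ be the martingale differences of $F(t,\cdot)$ with respect to uniformly random digits $\omega_1,\dots,\omega_m$. By orthogonality,
$$\sum_{j=1}^m\mathbb E\int_0^1\|\partial_tM_j\|^2dt\le\mathbb E\int_0^1\|\partial_tF\|^2dt\le1.$$
So for some $j$ and $\omega$ the map $M_j(\cdot,\omega)$ varies by at most $\theta^{j-1}/\sqrt m=K\theta^j/\sqrt b$ on some window of $e_j$.

Let $\omega'$ differ from $\omega$ only at position $j$. Points with the same $t$ and the same first $j$ digits are within $2\theta^{j+1}$ of each other. Hence
\begin{gather*}
2\|M_j(t,\omega)\|=\|F(t,\omega)-F(t,\omega')\|+O(\theta^{j+1}),\\
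d\big((t,\omega),(t,\omega')\big)=e_j(t)+O(\theta^{j+1}).
\end{gather*}
Comparing the two ends of the window gives $1/D\le1/b+2K/\sqrt b+C\theta$. Thus $D\ge c(\alpha)\sqrt b$.
\end{proof}

\section{Proof of Theorem \ref{AlexThm}}

Let $M$ be an $n$-dimensional Alexandrov space of non-negative curvature, and let $X\subset M$ be finite. We verify the three assumptions of Theorem \ref{GlueThm}.

\textit{Step 1: packing.} By the Bishop--Gromov inequality, an $r$-separated set of diameter at most $Kr$ has at most $(2K+1)^n$ points. So we can take $q=2n$.

\textit{Step 2: one scale.} Here the heat kernel plays the role that Gaussians play for flat tori in \cite{HR,ART}. With the measure $\mathcal H^n$, the space $M$ is an $\mathrm{RCD}(0,n)$ space \cite{P11,GKO}. We use two known estimates for the heat kernel $p_t$ of such a space:
$$\Big\|\sqrt{p_t(x,\cdot)}-\sqrt{p_t(y,\cdot)}\Big\|_{L^2}\le\frac{d(x,y)}{2\sqrt t},\qquad\int d(x,\cdot)^2\,p_t(x,\cdot)\,d\mathcal H^n\le2nt.$$
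The first is the Hellinger--Wasserstein estimate of \cite[Section 5]{LS}. The second follows from the inequality
$$W_2(P_s\mu,P_t\nu)^2\le W_2(\mu,\nu)^2+2n(\sqrt t-\sqrt s)^2$$
of \cite{EKS}, on taking $\mu=\nu=\delta_x$ and $s\to0$.

Take $t=\sigma^2/(128n)$ and $\psi(x)=\sigma\sqrt{p_t(x,\cdot)}$. This map is $6\sqrt n$-Lipschitz and $\|\psi\|=\sigma$. The mass of $p_t(x,\cdot)$ outside $B_{\sigma/2}(x)$ is at most $1/16$. So $\langle\psi(x),\psi(y)\rangle\le\sigma^2/2$ when $d(x,y)>\sigma$. Thus we can take $\Lambda=6\sqrt n$.

\textit{Step 3: the functions $R_j$.} Let $\widetilde\angle$ denote the planar comparison angle. For a sequence $Z=(z_1,\dots,z_j)$ in $X$, let $U_Z$ be the set of $x\in M\setminus Z$ such that
$$\sum_{a<b}\big(\cos\widetilde\angle z_axz_b\big)_+\le1\qquad\text{for every }b\le j.$$
Put $R_j(x)=\max_{|Z|=j}d(x,M\setminus U_Z)$. These functions are $1$-Lipschitz, and $R_1(x)=\max_{y\in X}d(x,y)$.

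Recall that a point is regular if its tangent cone is $\R^n$. Regular points are dense \cite{BGP}, and a geodesic between regular points consists of regular points \cite{P98}.

Let $x\in U_Z$ be regular, and let $\xi_a\in\R^n$ be the direction of any geodesic from $x$ to $z_a$. Angles are not smaller than comparison angles, so $\|\sum_{a\in S}\xi_a\|^2\le3|S|$ for every $S\subset\{1,\dots,j\}$. Splitting $S$ according to signs, we get
\begin{equation}\label{Weak}
\sum_{a\in S}|\langle v,\xi_a\rangle|\le\sqrt{6|S|}\qquad\text{for every unit vector }v.
\end{equation}
The mean of $|\langle v,\xi_a\rangle|$ over the sphere is at least $\sqrt{2/(\pi n)}$. Hence $j\le3\pi n$. If $R_j$ is not identically zero, then some $U_Z$ has interior points, and so it contains a regular point. Therefore $R_{m+1}=0$ for $m=10n$.

By \eqref{Weak}, the $i$-th largest of the numbers $|\langle v,\xi_a\rangle|$ is at most $\sqrt{6/i}$. So the vector $(\langle v,\xi_a\rangle)_a$ has $\ell_1$-norm at most $\sqrt{6m}$ and Euclidean norm at most $L=\sqrt{6(1+\log m)}$.

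\textit{Step 4: the ladder.} Let $p\in X$ and $R=R_j(p)=d(p,M\setminus U_Z)>0$. Put $u=(d(z_a,\cdot))_{a\le j}$. Geodesics between points of the open ball of radius $R/2$ around $p$ stay in $U_Z$. Apply the first variation formula along those with regular endpoints. By Step 3 and density, on this ball $u$ is $L$-Lipschitz for the Euclidean norm and $\sqrt{6m}$-Lipschitz for the $\ell_1$-norm.

Put $\gamma=1/(20\sqrt m)$. Let $x,y\in X\cap B_{R/(10m)}(p)$ and $\rho=d(x,y)$, and suppose that $\|u(x)-u(y)\|<\gamma\rho$. Let $w\in M$ satisfy $d(w,x)\le\gamma\rho$. Then $w\in U_Z$, and
\begin{gather*}
\|u(w)-u(y)\|_1\le(1+\sqrt6)\sqrt m\,\gamma\rho\le\rho/5,\\
0.9\rho\le d(w,y)\le1.1\rho,\qquad d(w,z_a)\ge R/2.
\end{gather*}
The law of cosines gives
$$\cos\widetilde\angle z_awy\le\frac{|d(z_a,w)-d(z_a,y)|}{d(w,y)}+\frac{d(w,y)}{2d(w,z_a)}.$$
Since $\rho\le R/(5m)$, the sum of the right-hand sides over $a$ is at most $2/9+1.1m\rho/R<1$. So $w\in U_{Zy}$, and therefore $R_{j+1}(x)\ge\gamma\rho$. This is \eqref{Alt}.

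We have $q,m\le Cn$, $\Lambda,1/\gamma\le C\sqrt n$, $L\le C\sqrt{\log n}$ and $\ell\le C\log n$. Theorem \ref{GlueThm} gives $D\le Cn\sqrt{\log n}$ and $N\le C(n\log n)^3$. \qed

\section{Open problems}

\begin{question}
For fixed $\alpha$, which power of $k$ gives the largest Euclidean distortion of spaces free of $k$-point $\SRA(\alpha)$-subspaces? By Theorem \ref{EucThm} the exponent lies between $1/30$ and $1$.
\end{question}

\begin{question}
Can the distortion in Theorem \ref{AlexThm} be lowered to $n^{1/2+o(1)}$, as it can for flat tori \cite{ART}?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABN} I.~Abraham, Y.~Bartal, O.~Neiman, \emph{Embedding metric spaces in their intrinsic dimension}, Proceedings of SODA 2008.

\bibitem{ART} I.~Agarwal, O.~Regev, Y.~Tang, \emph{Nearly optimal embeddings of flat tori}, arXiv:2005.00098.

\bibitem{BDMQV} B.~Blum-Smith, H.~Derksen, D.~G.~Mixon, Y.~Qaddura, B.~Vose, \emph{Estimating the Euclidean distortion of an orbit space}, arXiv:2506.04425.

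\bibitem{Bo} J.~Bourgain, \emph{On Lipschitz embedding of finite metric spaces in Hilbert space}, Israel J. Math. 52 (1985).

\bibitem{BGP} Yu.~Burago, M.~Gromov, G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).

\bibitem{DT} E.~Durand-Cartagena, J.~T.~Tyson, \emph{Metric spaces with small rough angles and the rectifiability of rough self-contracting curves}, arXiv:2504.03362.

\bibitem{EKS} M.~Erbar, K.~Kuwada, K.-T.~Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).

\bibitem{EB} S.~Eriksson-Bique, \emph{Quantitative bi-Lipschitz embeddings of bounded curvature manifolds and orbifolds}, Geom. Topol. 22 (2018).

\bibitem{GKO} N.~Gigli, K.~Kuwada, S.~Ohta, \emph{Heat flow on Alexandrov spaces}, Comm. Pure Appl. Math. 66 (2013).

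\bibitem{GK} L.-A.~Gottlieb, R.~Krauthgamer, \emph{A nonlinear approach to dimension reduction}, Discrete Comput. Geom. 54 (2015).

\bibitem{HR} I.~Haviv, O.~Regev, \emph{The Euclidean distortion of flat tori}, J. Topol. Anal. 5 (2013).

\bibitem{KN} S.~Khot, A.~Naor, \emph{Nonembeddability theorems via Fourier analysis}, Math. Ann. 334 (2006).

\bibitem{La} T.~J.~Laakso, \emph{Plane with $A_\infty$-weighted metric not bilipschitz embeddable to $\R^n$}, Bull. London Math. Soc. 34 (2002).

\bibitem{LOZ} N.~Lebedeva, S.~Ohta, V.~Zolotov, \emph{Self-contracted curves in spaces with weak lower curvature bound}, Int. Math. Res. Not. (2021).

\bibitem{LS} G.~Luise, G.~Savar\'e, \emph{Contraction and regularizing properties of heat flows in metric measure spaces}, arXiv:1904.09825.

\bibitem{MPX} G.~L.~Miller, R.~Peng, S.~C.~Xu, \emph{Parallel graph decompositions using random shifts}, Proceedings of SPAA 2013.

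\bibitem{NN} A.~Naor, O.~Neiman, \emph{Assouad's theorem with dimension independent of the snowflaking}, Rev. Mat. Iberoam. 28 (2012).

\bibitem{OAI} OpenAI, \emph{A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{P98} A.~Petrunin, \emph{Parallel transportation for Alexandrov space with curvature bounded below}, Geom. Funct. Anal. 8 (1998).

\bibitem{P11} A.~Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. 4 (2011).

\bibitem{Seo} J.~Seo, \emph{A characterization of bi-Lipschitz embeddable metric spaces in terms of local bi-Lipschitz embeddability}, Math. Res. Lett. 18 (2011).

\bibitem{Z} V.~Zolotov, \emph{Bi-Lipschitz embeddings of $\SRA$-free spaces into Euclidean spaces}, arXiv:1906.02477.

\end{thebibliography}

\end{document}
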